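# Piece-wise hypergeometric functions of root systems and the Plancherel formula for glued real forms

Claude

*Autonomous unpublished manuscript*

*The real locus of a complex torus modulo a Weyl group is a space $\mathbb R^n$, cut by the discriminant into a compact alcove and finitely many noncompact contours. For every reduced root system and every multiplicity $0<k<1$, we glue the Heckman–Opdam hypergeometric systems on all these contours into one boundary problem. We prove that this problem is self-adjoint and find its complete spectral decomposition. There is one series of eigenfunctions for each conjugacy class of involutions in the Weyl group, and the Plancherel density is a product of Gamma functions. The discrete series is an infinite piece-wise hypergeometric orthogonal system. The gluing is governed by the Lusztig–Vogan module of the affine Hecke algebra.*

## 1. Formulation of results

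The theorems are stated in 1.3–1.6. Earlier work is discussed in 1.7.

**1.1. The hypergeometric system. Preliminaries.** Let $R$ be a reduced crystallographic root system spanning a Euclidean space $V$ of dimension $n$. Denote by $R^+$, $S$, $\mathcal C$, $\rho$, $W$ the positive roots, the simple roots, the open chamber, the half-sum of $R^+$ and the Weyl group. Let $\Lambda$ be the coroot lattice, $P$ its dual, and $\widetilde W=W\ltimes\Lambda$. Put
$$\lambda_\alpha=(\lambda,\alpha^\vee),\qquad e^\lambda(z)=e^{2\pi i(\lambda,z)}.$$
A point $z=x+iy\in V_{\mathbb C}$ is *regular* if $(\alpha,z)\notin\mathbb Z$ for all roots. *Alcoves* are the components of the regular part of $V$.

Fix $0<k<1$. We recall some facts from [HO1], [HS]. The operator
$$H=-\frac{\nabla^2}{4\pi^2}+\frac{k(k-1)}4\sum_{\alpha>0}\frac{(\alpha,\alpha)}{\sin^2\pi(\alpha,z)}$$
belongs to a commutative algebra of $\widetilde W$-invariant operators $D_p$, indexed by $W$-invariant polynomials $p$. They are unchanged under $k\mapsto1-k$, and the transpose of $D_p$ is $D_{p(-\,\cdot)}$. The system
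$$D_p\psi=p(\lambda)\psi\qquad\text{for all }p\tag{1.1}$$
has $|W|$ independent solutions near a regular point. In terms of the derivatives $q(\partial)\psi$, with $q$ running over a basis of $W$-harmonic polynomials, it is an integrable first order system. Its coefficients are polynomials in $\lambda$, $k$ and $\cot\pi(\alpha,z)$.

The Harish-Chandra solution
$$\Phi_\lambda(z)=e^\lambda(z)\Bigl(1+\sum_{0\ne\mu\in\mathbb Z_+S}\Gamma_\mu(\lambda)e^\mu(z)\Bigr)$$
converges on $V+i\mathcal C$. It is entire in $k$, and its only singularities in $\lambda$ are simple poles on $\lambda_\alpha=-1,-2,\dots$, $\alpha>0$. For an alcove $A$, let $\Phi^A_\lambda$ be its continuation to the regular points of $\overline A+iV$. Finally, put
$$\omega(l)=\frac{\Gamma(l+k)\Gamma(l+1-k)}{\Gamma(l)\Gamma(l+1)},\qquad\omega(\lambda)=\prod_{\alpha>0}\omega(\lambda_\alpha).$$

**1.2. The contours and their gluing.** The orbit sums $m_j=\sum_{\mu\in W\varpi_j}e^\mu$ of the fundamental weights identify $V_{\mathbb C}/\widetilde W$ with $\mathbb C^n$. We consider the whole real locus
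$$X=\{z:\bar z\in\widetilde Wz\}/\widetilde W\simeq\mathbb R^n.$$
It is covered by the *contours* $V_w=\{z:\bar z=wz\}$, where $w\in\widetilde W$ is an involution (we allow $w=1$). If $\sigma$ is the linear part of $w$, then $V_w$ is given by $wx=x$, $\sigma y=-y$. We denote by $r(w)$ the dimension of the $(-1)$-eigenspace of $\sigma$. The Euclidean measures $dx\,dy$ on the contours define the space $L^2(X)$. On $V_w$ the operator $H$ has signature $(n-r(w),r(w))$.

For example, in type $A$ a point of $X$ is a configuration of particles symmetric with respect to the unit circle. Two particles can collide on the circle and leave it as a symmetric pair.

Let $a=(\alpha,\cdot)-m$, $m\in\mathbb Z$, and let $s$ be the reflection in $\{a=0\}$. If $a\circ w=a$, then $V_w$ and $V_{sw}$ meet along a wall. Put
$$\beta=\sqrt{\tan(\pi k/2)}.$$
A solution $\psi$ of (1.1) on the regular part $X_{\rm reg}$ is *glued* if, near a generic point of every such wall, there are $s$-invariant holomorphic functions $u_0,u_1$ with
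$$\psi=\begin{cases}u_0|a|^k+u_1|a|^{1-k}&\text{on }V_w,\\ \beta u_0|a|^k+\beta^{-1}u_1|a|^{1-k}&\text{on }V_{sw}.\end{cases}\tag{1.2}$$
For $k=1/2$ we take the limit of this condition: $|a|^{1/2}(u_0+u_1\log|a|)$ passes to the same expression with $u_0$ replaced by $u_0+\pi u_1/2$.

No condition is imposed in codimension $\ge2$. The gluing is invertible, so a glued solution is determined by its restriction to any one component of $X_{\rm reg}$.

**1.3. The orthogonal system.**

**Theorem 1.** *For $\lambda\in P\cap\mathcal C$, the function $\sum_{g\in W}\Phi^{gA}_\lambda(gx)$ on an alcove $A$ extends to a glued solution $\Psi_\lambda\in L^2(X)$. These functions are pairwise orthogonal, and*
$$\|\Psi_\lambda\|^2=\operatorname{vol}(V/\Lambda)\prod_{\alpha>0}\frac{\Gamma(\lambda_\alpha)\Gamma(\lambda_\alpha+1)}{\Gamma(\lambda_\alpha+k)\Gamma(\lambda_\alpha+1-k)}.$$

The Jacobi polynomials of $R$ have spectral parameters in $k\rho+(P\cap\overline{\mathcal C})$. Thus the $\Psi_\lambda$ can be regarded as Jacobi polynomials whose index is shifted by $(1-k)\rho$.

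**1.4. The remaining eigenfunctions.** A *cell* is a pair $b=(w,A)$ consisting of an involution and an alcove. The group $\widetilde W$ acts on cells, by conjugation on $w$. We write $b+\nu$ for the translate by $\nu\in\Lambda$. Put
$$\gamma=\sqrt{2\sin\pi k},\qquad\kappa=i\gamma^2.$$

Let $A_-$, $A_+$ be alcoves with a common face in $\{a=0\}$, where $\alpha>0$ and $a>0$ on $A_+$. The involutions split into pairs $(w,w')$ of two kinds:

(i) $w'=sws$, and $a(wv)>0$ for $v$ in the open common face;

(ii) $w'=sw$, and $a\circ w=a$.

A function $c$ on cells is *flat* if for all such pairs
$$\begin{pmatrix}c(w,A_+)\\c(w',A_+)\end{pmatrix}=\mathsf S\begin{pmatrix}c(w,A_-)\\c(w',A_-)\end{pmatrix},\qquad
\mathsf S_{\rm(i)}=\begin{pmatrix}1&0\\-\kappa&1\end{pmatrix},\quad
\mathsf S_{\rm(ii)}=\begin{pmatrix}1&-i\gamma\\ \gamma&-1-\kappa\end{pmatrix}.\tag{1.3}$$
It has *weight* $\lambda$ if $c(b+\nu)=e^{-\lambda}(\nu)c(b)$.

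For a regular $z\in V_w$, let $b(z)=(w,A)$, where $A$ contains $x+\varepsilon y$ for small $\varepsilon>0$. We write $\Phi_\lambda(z)$ for the branch $\Phi_\lambda^A(z)$. To a flat function of weight $\lambda$ we assign
$$\Psi_c(z)=\sum_{g\in W}c(b(gz))\,\Phi_\lambda(gz).\tag{1.4}$$
We shall see that this is a glued solution.

For $I\subset S$, let $V_I$ be the span of $I$ and $V^I$ its orthogonal complement. Let $R_I$, $W_I$ be the corresponding root system and Weyl group, $w_I$ the longest element of $W_I$, and $\mathcal C_I$ the relatively open face of $\mathcal C$ spanning $V^I$. Put $\Lambda^I=\Lambda\cap V^I$.

Call $I$ *admissible* if $w_I=-1$ on $V_I$. Every involution in $W$ is conjugate to such a $w_I$. For admissible $I$ consider the abelian Lie group
$$X_I=\{z:\bar z\equiv w_Iz \bmod\Lambda\}/\Lambda.$$
On its identity component a character $\chi$ equals $e^\lambda$ with $\lambda\in P+V_{I,\mathbb C}$. The character is unitary exactly when $\operatorname{Re}\lambda\in V^I$. A cell $(w,A)$ is *incoming* if $w$ has linear part $w_I$ and $(\alpha,wv-v)>0$ for all $\alpha\in I$, $v\in A$.

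We prove in 4.2 that for generic $\chi$ there is a unique flat function $c_\chi$ of weight $\lambda$ such that
$$c_\chi(w,A)=0\quad\text{unless }(\eta,wv-v)\le0\text{ for all }\eta\in\mathcal C_I,\ v\in A,\tag{1.5}$$
$$c_\chi(w,A)=\chi(x)e^{-\lambda}(x)\quad\text{for incoming cells, where }wx=x.\tag{1.6}$$
Its values are rational functions of exponentials of $\lambda$, obtained from a finite linear system. Put $\Psi_\chi=\Psi_{c_\chi}$. For $I=\varnothing$ these are the functions of Theorem 1.

**1.5. Expansion in eigenfunctions.** Consider all admissible $I$ and all unitary characters of $X_I$ with $\operatorname{Re}\lambda\in\overline{\mathcal C}$ and $\lambda_\alpha\ne0$ for all roots. From each $W$-orbit of the resulting parameters $\lambda$ keep one, in a piece-wise continuous way, together with all the characters over it. Denote the set of these characters by $\widehat X$.

Let $d\chi$ be the Haar measure on the dual of $X_I$ that is dual to $dx\,dy$. Define
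$$d\mathfrak m(\chi)=\prod_{\alpha\in R^+\cup R_I}\frac{\Gamma(\lambda_\alpha+k)\Gamma(\lambda_\alpha+1-k)}{\Gamma(\lambda_\alpha)\Gamma(\lambda_\alpha+1)}\;d\chi.\tag{1.7}$$
This measure is positive, since $\overline{\lambda_\alpha}=\lambda_{w_I\alpha}$.

**Theorem 2.** *The map $Uf(\chi)=\int_Xf\,\overline{\Psi_\chi}$ extends to a unitary operator from $L^2(X)$ onto $L^2(\widehat X,d\mathfrak m)$.*

Theorem 1 is the part $I=\varnothing$ of this statement.

**1.6. The boundary problem.** Let $\mathcal E$ be the span of the products $h\psi$, where $h\in C_c^\infty(X)$ and $\psi$ is a glued solution with an arbitrary parameter $\lambda$. Smoothness refers to the identification $X\simeq\mathbb R^n$.

**Theorem 3.** *For every real invariant polynomial $p$, the operator $D_p$ is essentially self-adjoint on $\mathcal E$, and $U$ transforms its closure into multiplication by $p(\lambda)$. In particular, these closures commute strongly.*

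**1.7. Discussion: earlier work.** Our starting point is Neretin's paper [N]. There the hypergeometric operator is glued across one singular point, and the spectral measure is found. For $R=A_1$ our space is the line with its three contours, and (1.2) is the condition of [N] with $\alpha=\beta=k-1/2$, $\theta=1-k/2$ (in the notation of [N]), imposed at both singular points.

Neretin points out that multi-dimensional problems of this kind arise in non-commutative harmonic analysis. He suggests that their domains should be modules over smooth functions, and he doubts that they can be solved explicitly. Theorems 2 and 3 solve such a problem for every reduced root system. We treat one multiplicity and one gluing constant, so the three-parameter theorem of [N] is not a special case of ours.

For arbitrary multiplicities, the known spectral theory in higher rank concerns one contour at a time. On the alcove it is the theory of Jacobi polynomials [O1]. On the noncompact chamber it is the hypergeometric Fourier transform [O2], [O3], [HOS]. Other single real forms appear in [OS].

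Matching between contours is familiar for multiplicities coming from groups. Examples are Harish-Chandra's theory of characters, the work of Molchanov and Faraut in rank one (see [N]), and [AK] for $U(p,q)/U(r)\times U(p-r,q)$. Theorem 2 has the shape of Harish-Chandra's Plancherel formula, with a series for each type of Cartan subgroup, although no group is present. I know of no earlier Plancherel theorem for the whole real locus in rank $>1$ with a continuous multiplicity.

The proof uses several ideas from elsewhere.

- The module in 3.1 is due to Lusztig and Vogan [LV], [L1]. The coefficients of our discrete series are close relatives of those in [L2].
- The paths in 3.2 are a variant of folded alcove walks [R].
- Subsection 3.5 is a microlocal version of the residue calculus of [HO2].
- Passing from a lattice sum to a sum over Cartan subgroups resembles Vergne's Poisson–Plancherel formula [V].
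- Difference equations in the spectral variable are used for a similar purpose, in complex rank one, in [MN].

**1.8. Structure of the paper.** Section 2 reduces the gluing to the relations (1.3), and Section 3 develops their spectral theory. In Section 4 we evaluate the spectral kernels. Section 5 shows that $U^*U$ is a multiplication operator. Section 6 proves the Green formula and finishes the proofs.

## 2. Piece-wise solutions

**2.1. The connection formula.** Let $\alpha$ be simple, $s=s_\alpha$, $l=\lambda_\alpha$. The rank one reduction of the monodromy ([HO1], Section 6) and the Kummer relations give, on a tube where $m<(\alpha,x)<m+1$,
$$\Phi_\lambda(z)=\frac1{\omega(l)}\Phi_{s\lambda}(sz)-\frac{\sin\pi k}{\sin\pi l}\,e^{\pi i(2m+1)l}\,\Phi_\lambda(sz).\tag{2.1}$$
Iteration gives
$$\Phi_\lambda(g^{-1}z)=\prod_{\alpha>0,\ g\alpha<0}\omega(\lambda_\alpha)^{-1}\,\Phi_{g\lambda}(z)+\sum_{\ell(g')<\ell(g)}\mathrm{const}\cdot\Phi_{g'\lambda}(z).\tag{2.2}$$

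By Liouville's formula and the asymptotics at infinity, the Wronskian of the functions $\Phi_{g\lambda}$ is $\prod_{\alpha>0}\lambda_\alpha^{|W|/2}$ times a nonvanishing factor. By (2.2), the Wronskian of the functions $\Phi_\lambda(gz)$ is obtained from it by replacing each $l=\lambda_\alpha$ with
$$\frac{l}{\omega(l)}=\frac{\Gamma(l+1)^2}{\Gamma(l+k)\Gamma(l+1-k)}.$$
Hence *for $\operatorname{Re}\lambda\in\overline{\mathcal C}$ the functions $\Phi_\lambda(gz)$, $g\in W$, form a basis of solutions on each tube.*

**2.2. Flat functions and glued solutions.**

**Lemma 2.1.** *The function (1.4) is a glued solution. For $\operatorname{Re}\lambda\in\overline{\mathcal C}$, every glued solution is $\Psi_c$ for a unique flat $c$ of weight $\lambda$.*

*Proof.* First keep $\varepsilon>0$ fixed in the definition of $b(z)$, and continue $\Phi^A_\lambda$ from $z+\varepsilon y$ to $z$ along the segment. The map $z\mapsto x+\varepsilon y$ is an affine isomorphism $V_w\to V$. So the cells cut the contours into polytopes, and it suffices to examine generic points of their faces.

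Consider the face between $A_-$ and $A_+$. The two branches agree where $(\alpha,y)>0$. Near $a=0$ they have the form
$$u_0(-ia)^k+u_1(-ia)^{1-k}$$
with $s$-invariant $u_0,u_1$. Continuing around $a=0$ on both sides, we get
$$\Phi^{A_-}_\lambda(z)-\Phi^{A_+}_\lambda(z)=\kappa\,\Phi_\lambda(sz)\qquad\text{for }(\alpha,y)<0.$$
Group the terms of (1.4) in pairs $z$, $sz$. In case (i), the last formula shows that such a pair continues analytically across the face when $\mathsf S_{\rm(i)}$ holds.

In case (ii) write $c_\pm=c(w,A_\pm)$, $c'_\pm=c(sw,A_\pm)$ and $q=e^{\pi ik/2}$. Comparing the coefficients of $u_0$ and $u_1$ turns (1.2) into
$$\beta(q^{-1}c_++qc_-)=c'_++q^2c'_-,\qquad i\beta^{-1}(q^{-1}c_--qc_+)=c'_+-q^{-2}c'_-.$$
Since $\gamma=2\beta\cos(\pi k/2)=2\beta^{-1}\sin(\pi k/2)$, this system is equivalent to $\mathsf S_{\rm(ii)}$. The case $k=1/2$ follows by continuity.

The resulting solution does not depend on $\varepsilon$, because it is locally constant in $\varepsilon$ at interior points of cells.

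Conversely, expand a glued solution on each cell in the basis of 2.1. Relations (1.3) determine the coefficients on one side of a face in $X$ from those on the other side, and they produce the glued continuation. Hence the coefficients satisfy (1.3). $\square$

The first assertion is local in $\operatorname{Re}z$. It also holds for complex $k\neq0$ with $0\le\operatorname{Re}k<1$.

**2.3. Estimates.** We use the Cherednik operators
$$Y_\xi=\frac1{2\pi i}\partial_\xi-k\sum_{\alpha>0}\frac{(\alpha,\xi)}{1-e^{-\alpha}}\,s_\alpha.$$
They commute, and $D_p=p(Y)$ on invariant functions. Extend a local solution $\psi$ of (1.1) invariantly to the $W$-orbit of its domain. By [M] and [O2], Section 3, there is a homogeneous polynomial $\Pi$ of degree $|R^+|$ such that $F=\Pi(\lambda,Y)\psi$ satisfies
$$Y_\xi F=(\lambda,\xi)F,\qquad\sum_gF(gz)=\prod_{\alpha>0}(\lambda_\alpha-k)\,\psi(z).\tag{2.3}$$
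For $F_g(z)=F(gz)$ the first equation reads
$$dF_g=2\pi i(g^{-1}\lambda,dz)F_g+k\sum_{\alpha>0}\bigl(d\log\sin\pi(\alpha,gz)+\pi i\,d(\alpha,gz)\bigr)F_{s_\alpha g}.\tag{2.4}$$

We also use the usual *division estimate*. Let $Q\neq0$ belong to a fixed finite-dimensional translation invariant space of entire functions. Then, for holomorphic $f$ and $\delta\le1$,
$$|f(\lambda)|\max_{B(\lambda,1)}|Q|\le C\delta^{-N}\max_{B(\lambda,\delta)}|Qf|.$$

**Lemma 2.2.** *Let $z$ range over a compact set of regular points of $\overline A+iV$, and let $\lambda$ be at distance $\ge\delta$ from the poles, $0<\delta\le1$. Then*
$$|\Phi^A_\lambda(z)|\le C\delta^{-N}(1+|\lambda|)^Ne^{C\operatorname{dist}(\operatorname{Re}\lambda,\,\mathcal C)}\,|e^\lambda(z)|.$$
*Moreover, $e^{-\lambda}\Phi^A_\lambda\to1$ locally uniformly on $A$ when $\lambda=j\rho+O(1)$, $j\to+\infty$.*

*Proof.* Let $\operatorname{Re}\lambda$ lie in a small neighborhood of $\overline{\mathcal C}$. The denominators $(2\lambda+\mu,\mu)$ in the recursion for $\Gamma_\mu$ have modulus at least $c|\mu|^2$. So $e^{-\lambda}\Phi_\lambda$ is uniformly bounded deep in $V+i\mathcal C$.

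Integrate (2.4) from there in the direction $-i\rho$. Use a line whose real part is at distance $\ge c/(1+|\lambda|)$ from the walls and $O(1/(1+|\lambda|))$ from $\operatorname{Re}z$, and finish with a short segment to $z$. The diagonal part of (2.4) increases the norm of $(F_g)$ no faster than $|e^\lambda|$ grows, up to a bounded factor. The integral of the norm of the remaining part is $O(\log(2+|\lambda|))$. Gronwall's inequality, (2.3) and division give the bound.

For other $\lambda$, apply (2.1) along a reduced word. The numbers $l$ that occur satisfy $0\le\operatorname{Re}l\le C\operatorname{dist}(\operatorname{Re}\lambda,\mathcal C)$. Relative to $e^\lambda(z)$, the last term of (2.1) carries the factor
$$e^{\pi il(2m+1-2(\alpha,z))}/\sin\pi l,$$
which stays bounded as $\operatorname{Im}l\to\pm\infty$.

If $\lambda=j\rho+O(1)$ and $z$ is inside the tube, no logarithm occurs, and the degree of $\Pi$ is compensated by the product in (2.3). So $e^{-\lambda}\Phi_\lambda$ is locally bounded. It tends to $1$ deep in $V+i\mathcal C$, and Vitali's theorem applies. $\square$

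## 3. Spectral theory of the gluing relations

The arguments of this section remain valid if $\Lambda$ is replaced by any lattice between the coroot and coweight lattices. The involutions stay the same, and the Hecke algebra is extended. We apply this remark to $R_I$ with the projection of $\Lambda$ to $V_I$.

**3.1. The Hecke algebra.** Let $A_0\subset-\mathcal C$ be the alcove with vertex $0$. Let $\mathcal H$ be the Hecke algebra of $\widetilde W$, with generators corresponding to the faces of $A_0$ and with $T_s^2=1-\kappa T_s$.

By [L1], Theorem 0.1, there is an $\mathcal H$-module with a basis $a_w$ indexed by involutions such that, for $\ell(sw)>\ell(w)$,
$$T_sa_w=a_{sws}\quad(sw\ne ws),\qquad T_sa_w=a_w+\gamma a_{sw}\quad(sw=ws).$$
Here we have put $u=e^{-\pi ik}$ in that theorem, divided $T_s$ by $u$, and rescaled the basis. The vector $a_1$ generates this module.

Relations (1.3) say exactly that the formal vector $\sum_wc(w,gA_0)\,a_{g^{-1}wg}$ is multiplied by $T_s$ when we pass from $gA_0$ to $gsA_0$ in the positive direction. Let $\tau(A)$ be the corresponding product of the $T_s^{\pm1}$ along a gallery from $A_0$ to $A$. Going around a face of codimension two gives a braid relation, so $\tau(A)$ does not depend on the gallery. The elements $\tau(A)$ form a basis of $\mathcal H$. Hence a flat function is determined by its values $c(1,A)$.

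For $b=(w,gA_0)$ and $b'=(w',g'A_0)$, let $M[b,b']$ be the coefficient of $a_{g^{-1}wg}$ in $\tau(gA_0)\tau(g'A_0)^{-1}a_{g'^{-1}w'g'}$. This *transport matrix* is flat in $b$. Inspection of (1.3) gives
$$i^{r(w')}M[b,b']=i^{r(w)}M[-b',-b],\tag{3.1}$$
where $-b$ is the image of $b$ under $v\mapsto-v$.

The elements $\theta_\nu=\tau(A_0+\nu)$ are the commuting Bernstein elements, and $\tau(A+\nu)=\tau(A)\theta_\nu$. For a simple root $\alpha$ put $J_s=(1-\theta_{-\alpha^\vee})T_s+\kappa$. The Bernstein relations give (see [O4], Theorem 2.8)
$$J_s\theta_\nu=\theta_{s\nu}J_s,\qquad J_s^2=(1-\theta_{\alpha^\vee})(1-\theta_{-\alpha^\vee})+\kappa^2.\tag{3.2}$$

**3.2. Limits of the transport matrix.** An *$I$-cell* is a cell whose involution has linear part in $W_I$. Here $I$ need not be admissible.

**Lemma 3.1.** a) *Let $c$ be flat and satisfy (1.5). Its restriction to $I$-cells is flat for $R_I$ and is unchanged across the other walls. Each value $c(w,A)$ is a finite combination of values $c(w_1,A)$ on $I$-cells, with constant $\Lambda$-invariant coefficients. If $w$ fixes a point $x\in\overline A$, then the $w_1$ can be chosen to fix $x$.*

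b) *The limit $M^I[b,b']=\lim_{j\to\infty}M[b+j\eta,b']$, $\eta\in\Lambda\cap\mathcal C_I$, exists and does not depend on $\eta$. It satisfies (1.5) in $b$, it is invariant under $b\mapsto b+\Lambda^I$, and on $I$-cells it is the transport matrix of $R_I$.*

c) *We have $M[b+\nu,b']=M^I[b+\nu,b']$ for all large $\nu\in\Lambda$ in a conic neighborhood of any ray of $\mathcal C_I$. The function $M[b+\nu,b']$ is bounded for dominant $\nu$.*

*Proof.* Move a generic point $v$ along a polygonal line from one alcove to the other. Multiplying the matrices (1.3), we write $M$ as a sum over *histories*, in which the involution $w$ may change at each wall. We follow the vector $d=wv-v$.

A change of kind (ii) preserves $d$. A change of kind (i) replaces $d$ by $s_\alpha d$, where $\alpha>0$ and $(\alpha,d)>0$. Between walls, $\dot d=\sigma\dot v-\dot v$. So $|d|$ varies with speed at most $2|\dot v|$.

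Fix $\eta\in\mathcal C_I$. When $\dot v$ is dominant, $(\eta,d)$ does not increase. Suppose that $\dot v\in\mathcal C_I$. Then $(\eta,d)=0$ while $\sigma\in W_I$. While $\sigma\notin W_I$, it decreases with speed at least $c\min_{\alpha\in S\setminus I}(\alpha,\dot v)$. Hence the times with $\sigma\in W_I$ form an interval. On this interval $w$ is constant and all the matrix factors equal $1$.

a) When an $I$-cell crosses a wall not belonging to $R_I$, any correction term in (1.3) comes from a cell on which $(\eta,d)$ takes positive values. It vanishes by (1.5).

Next, transport $c$ to $A$ from $A-j\eta$. Traced backwards, a history reaches in bounded time either an $I$-cell or the region $(\eta,d)>0$. This gives the finite combination. If $v$ is close to $x$, this time is arbitrarily small, and so is $|w_1x-x|$. By discreteness, $w_1x=x$.

b), c) Go from the alcove of $b'$ to that of $b+\nu'$, and then along $j\eta$. On the last segment a history starts with $|d|\le C(1+|\nu'|)$ and ends with $|d|\le C$. If
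$$\min_{\alpha\in S\setminus I}(\alpha,j\eta)\ge C'(1+|\nu'|),$$
every history lies in an $I$-cell at the middle of this segment. Inserting a period $\eta$ there is a weight-preserving bijection of histories. So the sequence is constant from this $j$ on.

The limit satisfies (1.5), since every history passes through an $I$-cell. On $I$-cells with equal alcoves it is the identity matrix. By a) and (3.1), these properties determine it. This proves b).

A large $\nu$ near a given ray of $\mathcal C_I$ can be written as $\nu'+\eta$, with $\eta\in\Lambda\cap\mathcal C_I$ near the ray and $|\nu'|/|\eta|$ small. This proves the first claim of c).

For dominant $\nu'$, monotonicity replaces the bound $C'(1+|\nu'|)$ by a constant. So on the dominant cone $M[b+\nu,b']$ is eventually periodic in each fundamental direction, uniformly in the others. Hence it is bounded there. $\square$

**Lemma 3.2.** *The function $M[b+\nu,b']$ has polynomial growth on $\Lambda$.*

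*Proof.* Each basis element $T_g$ has the form $h\theta_\mu h'$, with $\mu$ dominant and $h,h'$ in a finite set. By Lemma 3.1 c), a fixed matrix element of $T_g$ is bounded in $g$.

Write $\theta_\nu=\sum_g\operatorname{tr}(\theta_\nu T_{g^{-1}})T_g$, where $\operatorname{tr}$ is the canonical trace and $\ell(g)\le C|\nu|$. The Bernstein relations move $\theta_\mu$ past $h$ with polynomially bounded coefficients. So it suffices to bound $\operatorname{tr}(\theta_\nu h)$ for a fixed $h$.

By [O4], Section 3, the generating series of these numbers is the expansion, in a translate of the negative coroot cone, of a Laurent polynomial divided by $\prod_{\alpha\in R}(1-u^2t^{\alpha^\vee})$. This identity is algebraic in $u$. For $|u|=1$ the coefficients grow polynomially. $\square$

**3.3. Generating functions.** The series
$$E(\lambda)=\sum_{\nu\in\Lambda}e^\lambda(\nu)\theta_\nu,\qquad E[b,b']=\sum_\nu e^\lambda(\nu)M[b+\nu,b'],$$
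is thus a matrix of $P$-periodic distributions on $V$. Define $E^I$ in the same way from $M^I$. Put
$$\Delta(l)=4(\sin^2\pi l-\sin^2\pi k),\qquad\Delta_g(\lambda)=\prod_{\alpha>0,\ g^{-1}\alpha<0}\Delta(\lambda_\alpha),\qquad\Delta=\Delta_{w_S}.$$
Let $J_g$ be the product of the $J_s$ along a reduced word for $g\in W$. By (3.2),
$$\Delta_g(\lambda)E(\lambda)=J_g\,E(g^{-1}\lambda)\,J_{g^{-1}}.\tag{3.3}$$

Choose a generator $\varpi\in\Lambda$ on each line spanned by an edge of a chamber, and put $Q=\prod(1-e^\lambda(\varpi))$. By (3.3) and Lemma 3.1, near any ray the Fourier coefficients of $\Delta E$ are eventually invariant under some $\varpi$. Hence every entry of $Q\Delta E$ is a trigonometric polynomial.

Apply this to $R_I$ and use Lemma 3.1 a), b). Outside a periodic family of hyperplanes we obtain
$$E^I=\sum_{L\subset P+V_I}F^I(\lambda)\,\delta_L.\tag{3.4}$$
Here $L$ runs over the planes parallel to $V_I$, and $\delta_L$ is the Lebesgue measure on $L$ divided by $\operatorname{vol}(V^I/\Lambda^I)$. The entries of $F^I$ belong to the field $\mathbb K_I$ of rational functions on the torus $(P+V_{I,\mathbb C})/P$. Their denominator is the product $Q\Delta$ for $R_I$. The columns of $F^I$ are flat of weight $\lambda$ and satisfy (1.5).

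**3.4. A minimum principle.** Take a generic $R_I$-dominant $\eta\in V_I$. Let $\operatorname{ord}$ be the valuation of $\mathbb K_I$ with $\operatorname{ord}e^\lambda(\nu)=(\eta,\nu)$.

**Lemma 3.3.** *Let $c\ne0$ be a $\mathbb K_I$-valued flat function of weight $\lambda$ for $R_I$. Then $I$ is admissible, and the minimum of*
$$\operatorname{ord}c(w,A)+(\eta,x)\quad\text{over all triples with }wx=x\in\overline A$$
*is attained at an incoming cell.*

*Proof.* We work in $V_I$. The expression is translation invariant, and some $c(1,A)$ is nonzero. So the minimum exists and is attained at a vertex $x$.

Transport around $x$ acts on the involutions fixing $x$ by constant invertible matrices. We may therefore assume that $A$ contains $x-\varepsilon\eta$.

Suppose $\sigma\ne-1$. Write $\eta=\eta_++\eta_-$ according to the eigenspaces of $\sigma$; then $\eta_+\ne0$. Move $v$ from $x-\varepsilon\eta$ to $x-\varepsilon\eta-t\eta_+$, where $\varepsilon\ll t\ll1$. On this path $d=2\varepsilon\eta_-$.

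The walls crossed have $\alpha>0$ and $(\alpha,\eta_+)<0$, hence $(\alpha,d)>0$. At each of them $w$ is the first member of a pair of kind (i), so $c(w,\cdot)$ does not change. The closure of the last alcove contains the fixed point $x-t\eta_+$, where our expression is smaller. This is a contradiction. $\square$

In particular, $F^I=0$ unless $I$ is admissible.

**3.5. Decomposition of $E$.** Let $\mathcal L$ be the set of planes $\mu+gV_I$, with $\mu\in P$ and $g\in W$. Fix a generic $\xi\in V$, and let $\xi_L$ be its orthogonal projection to $L$.

The vector $\xi_L-\xi$ lies in a unique face $g\mathcal C_I$, where $g$ is shortest in $gW_I$, and $L$ is parallel to $gV_I$. Put
$$F_L(\lambda)=\Delta_g(\lambda)^{-1}J_gF^I(g^{-1}\lambda)J_{g^{-1}}.$$
No factor of $\Delta$ vanishes identically on $L$, because a function $\lambda_\alpha$ that is constant on $L$ is an integer.

The poles of $F_L$ are real hyperplanes missing $\xi_L$. Let $[F_L]_\xi$ be the boundary value of $F_L\delta_L$ from the contours $\xi_L+e^{-i\varphi}(L-\xi_L)$ as $\varphi\to+0$.

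**Proposition 3.4.** *The difference $Z=E-\sum_{L\in\mathcal L}[F_L]_\xi$ satisfies $\Delta Z=0$. For small $\xi$ it vanishes on*
$$\mathcal C'=\{\lambda:\lambda_\alpha>-\min(k,1-k)\text{ for all }\alpha>0\}.$$

Only small $\xi$ will be used, and we assume this in both assertions.

*Proof.* For $\lambda\in V$, let $\eta=\lambda-\xi\in g\mathcal C_I$, with $g$ shortest. We show that $\Delta_gZ=0$ near $\lambda$. Both assertions follow, since $\Delta_g(\lambda)\ne0$ for $\lambda\in\mathcal C'$.

When $\lambda$ is moved slightly, $\Delta_g$ changes only by factors $\Delta(\lambda_\alpha)$ with $\lambda_\alpha$ close to $\xi_\alpha$. These do not vanish. So the set $\Sigma$ of points where the claim fails is locally the support of $\Delta_gZ$, and it is closed. By (3.4), $\xi\notin\Sigma$.

Suppose that $\Sigma$ is nonempty, and let $\lambda$ be its point nearest to $\xi$. A normal to the support of a distribution belongs to its analytic wave front set ([H], Theorem 8.5.6). So $(\lambda,\eta)\in WF_A(\Delta_gZ)$. We apply this argument to one matrix entry at a time.

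On the other hand, by Lemma 3.1 c) and (3.3), the Fourier coefficients of
$$\Delta_gE-J_gE^I(g^{-1}\,\cdot\,)J_{g^{-1}}$$
vanish far out in a cone around $\eta$. So this distribution is microlocally analytic at $(\lambda,\eta)$. Near $\lambda$, its second term equals $\Delta_g[F_L]_\xi$ if $\lambda=\xi_L$ for some $L$, and it vanishes otherwise.

For any other plane $L\ni\lambda$, the term $[F_L]_\xi$ is a boundary value along $L$ from the direction $-(\lambda-\xi_L)$. This direction has negative scalar product with $\eta$. So this term is also microlocally analytic at $(\lambda,\eta)$ ([H], Theorem 8.4.8). We have a contradiction. $\square$

**Corollary 3.5.** a) *Apart from the zeros of $\Delta(\lambda_\alpha)$, $\alpha\in R_I$, the poles of $F^I$ are simple and lie on the hyperplanes $\lambda_\alpha\in\mathbb Z$, $\alpha\in R_I$.*

b) *If $L$ lies in no hyperplane $\lambda_\alpha=0$, then $F_L$ does not depend on the small vector $\xi$.*

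*Proof.* a) Passing to $R_I$, we may assume that $I=S$ is admissible. The poles coming from $Q$ are simple, and they are parallel to spaces $gV_{I'}$ with $|I'|=n-1$.

If $I'$ is admissible, then $w_Sw_{I'}$ is the reflection in $V_{I'}$. So the pole has the stated form.

If $I'$ is not admissible, then $F^{I'}=0$. Near a generic point of the hyperplane, $E$ is then the boundary value of $F^S$ from a side determined by the position of $\xi$. A period translates the hyperplane to the other side of $\xi$. So the two boundary values agree, and there is no pole.

b) Near a generic point of $L$ we have $E=\sum_{L'\supset L}[F_{L'}]_\xi$. By descending induction, $F_{L'}$ does not depend on $\xi$ for $L'\ne L$. By a), its poles containing $L$ are hyperplanes $\lambda_\alpha=m\neq0$ with $\alpha$ parallel to $L'$. The side of the boundary value depends only on the sign of $m$. So the remaining term $F_L$ does not depend on $\xi$ either. $\square$

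## 4. The spectral kernels

**4.1. Symmetry.** For $z,z'$ over $\overline A_0$ define $\mathcal H$-valued functions
$$\mathbf\Phi_\lambda(z)=\sum_{g\in W}\Phi_\lambda(gz)\,\tau(gA_0),\qquad\mathbf\Phi^*_\lambda(z')=\sum_{g\in W}\Phi_\lambda(-gz')\,\tau(gA_0)^{-1}.$$
Say that a matrix $Z$ has weight $\lambda$ if $\theta_\nu Z=Z\theta_\nu=e^{-\lambda}(\nu)Z$. For such $Z$ put
$$\langle Z\rangle_\lambda=\omega(\lambda)\,\mathbf\Phi_\lambda(z)\,Z\,\mathbf\Phi^*_\lambda(z').$$
The double zeros of $\omega$ cancel the poles of the two series.

For a simple root let $B=T_s+\kappa/(1-e^{-2\pi il})$, $l=\lambda_\alpha$. Grouping the terms $g$, $sg$ and using (2.1), we get
$$\mathbf\Phi_{s\lambda}=\omega(l)\mathbf\Phi_\lambda B,\qquad\mathbf\Phi^*_{s\lambda}=\omega(l)B\,\mathbf\Phi^*_\lambda.$$
If $Z$ has weight $s\lambda$, then $J_sZJ_s=4\sin^2\pi l\cdot BZB$. Also $\omega(l)\omega(-l)=4\sin^2\pi l/\Delta(l)$. Hence
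$$\langle Z\rangle_{s\lambda}=\Delta(l)^{-1}\langle J_sZJ_s\rangle_\lambda.\tag{4.1}$$

Lift $z,z'\in X_{\rm reg}$ so that $b(z)=(w,A_0)$ and $b(z')=(w',A_0)$. We turn $\langle Z\rangle_\lambda$ into a scalar kernel by taking its entry $(w,w')$ and multiplying by $i^{r(w')}$. For $Z=F_L$ this gives
$$K_L(\lambda;z,z')=i^{r(w')}\omega(\lambda)\sum_{g,g'\in W}F_L[b(gz),b(g'z')]\,\Phi_\lambda(gz)\Phi_\lambda(-g'z').$$
By Lemma 2.1 and (3.1), it is a glued solution in each variable.

Let $\lambda_L$ be the point of $L$ nearest to $0$. For small $\xi$, the condition $\xi_L-\xi\in\mathcal C_I$ forces $\lambda_L\in\overline{\mathcal C}$, and (4.1) reduces every plane to this case. Using also $\omega(0)=0$, (3.3) for $R_I$, and Corollary 3.5, we obtain the following properties.

- $K_L=0$ if $L$ lies in a hyperplane $\lambda_\alpha=0$.
- $K_L$ does not depend on $\xi$, and $K_{gL}(g\lambda)=K_L(\lambda)$.
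- The poles of $K_L$ lie on those hyperplanes $\lambda_\alpha\in\mathbb Z\cup(\pm k+\mathbb Z)$ of $L$ that miss $\lambda_L$.

Since $(\lambda_L)_\alpha\in\frac12\mathbb Z$, the distance from $\lambda_L$ to these hyperplanes is bounded below uniformly in $L$.

**4.2. Evaluation of the kernels.** Let $\omega_I(\lambda)$ be the product of the $\omega(\lambda_\alpha)$ over positive $\alpha\in R_I$.

**Proposition 4.1.** *Let $I$ be admissible. For generic $\chi$ the function $c_\chi$ exists and is unique. If $L\subset P+V_I$, $\lambda_L\in\overline{\mathcal C}$ and $\lambda\in\lambda_L+iV_I$, then*
$$K_L(\lambda;z,z')=\frac{i^{|I|}\,\omega(\lambda)\omega_I(-\lambda)}{|\pi_0(X_I)|}\sum_{\chi\text{ over }\lambda}\Psi_\chi(z)\overline{\Psi_\chi(z')}.\tag{4.2}$$

*Proof.* We may take $F_L=F^I$; denote it by $F$. In Steps 1 and 2 we replace $R$ by $R_I$, keeping $V$ and $\Lambda$.

*Step 1. The leading coefficient.* Where $b(z)$ is incoming, $y$ is $R_I$-antidominant. There a solution is a combination of Harish-Chandra series with leading terms $e^{g\lambda}(z)$, $g\in W_I$. By (2.2), the coefficient of $e^\lambda(z)$ in $\Psi_c$ is $c(b(z))/\omega_I(\lambda)$.

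Let $b=(w,A)$ and $b'=(w',A')=b(z')$ be incoming. Expand
$$\sum_gF[b,gb']\,\Phi_\lambda(-gz')=\sum_gN_g\,\Phi_{g\lambda}(-z').$$
Let $N$ be the sum of $e^\lambda(\nu)$ over those $\nu\in\Lambda/\Lambda^I$ that translate $w$ to $w'$; it has at most one term. We claim that $N_1=N$.

Fix a regular $R_I$-dominant $\nu_0\in\Lambda\cap V_I$, and put $b'_j=(w',A'-j\nu_0)$. By the proof of Lemma 2.1, the same function of $z'$ is represented by the sum with $b'_j$ in place of $b'$. Translating back by $j\nu_0$ and comparing the coefficients of $\Phi_\lambda(-z')$, we find
$$F[b,b'_j]=N_1+\sum_{g\ne1}N'_g\,e^{g\lambda-\lambda}(j\nu_0),$$
with $N'_g$ independent of $j$. Solving for the coefficients from finitely many $j$ shows that they lie in $\mathbb K_I$.

By (1.3), a flat function with a fixed involution is constant over the incoming alcoves. So for $|\operatorname{pr}_{V_I}\nu|\le cj$, the entry $M[b+\nu,b'_j]$ equals $1$ if $\nu$ translates $w$ to $w'$, and $0$ otherwise.

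Now clear denominators, independently of $j$. Then $F[b,b'_j]-N$ contains only exponents tending to infinity with $j$. So do the terms with $g\ne1$. Hence $N_1=N$.

*Step 2. The formula for $R_I$.* On representatives of the components of $X_I$, the matrix $N$ is the identity. So the incoming rows of $F$ indexed by these representatives are independent. Hence combinations of the columns of $F$ realize arbitrary incoming data. By Lemma 3.3 these data determine a flat function over $\mathbb K_I$.

A flat function of weight $\lambda$ is determined by finitely many values, subject to linear equations with Laurent polynomial coefficients. So existence and uniqueness persist for generic $\lambda$. Lemma 3.1 a), b) transfers both statements to $R$.

For $\lambda\in\lambda_L+iV_I$, both $K_L(\lambda;\cdot,z')$ and $\overline{K_L(\lambda;z,\cdot)}$ are glued solutions with parameter $\lambda$. By Lemma 2.1 they are combinations of the $\Psi_\chi$.

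By Step 1, the term of $K_L$ containing $e^\lambda(z)e^{-\lambda}(z')$ is
$$i^{|I|}\,|\pi_0(X_I)|^{-1}\sum_\chi\chi(z)\overline{\chi(z')}.$$
The corresponding term of $\Psi_\chi$ is $\chi(z)/\omega_I(\lambda)$. This proves (4.2) for $R_I$.

*Step 3. Passage to $R$.* Both sides of (4.2) are glued, so it suffices to compare them for $z,z'$ in the alcove. There only the cells $(1,A)$ occur. On these cells $F$ and $c_\chi$ are the same as for $R_I$.

We have $\overline{\Phi_\lambda(x)}=\Phi_{w_I\lambda}(-x)$. Expand this function by (2.1) for the roots in $I$, and compare the coefficients of $\Phi_\lambda(gx)\Phi_\lambda(-g'x')$. The coefficients in (2.1) are the same for $R$ and $R_I$. So for each pair of cosets in $W_I\backslash W$ we get the identity of Step 2, multiplied by $\omega(\lambda)/\omega_I(\lambda)$. $\square$

**4.3. A bound for the kernels.**

**Lemma 4.2.** *Let $z,z'$ range over a compact subset of $X_{\rm reg}$. Let $\lambda\in L_{\mathbb C}$ be at distance $\ge\delta$ from the hyperplanes listed in 4.1, $0<\delta\le1$. Then, uniformly in $L$,*
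$$|K_L(\lambda;z,z')|\le C\delta^{-N}(1+|\lambda|)^Ne^{C|\operatorname{Re}\lambda-\lambda_L|}.$$

*Proof.* By symmetry we may assume that $L$ is as in Proposition 4.1 and that $\operatorname{Im}\lambda$ is $R_I$-dominant. Continue (4.2) analytically. Its second factor becomes $\overline{\Psi_{1/\bar\chi}}$, and the parameter $w_I\bar\lambda$ of $1/\bar\chi$ has the same imaginary part as $\lambda$.

Consider a term $c_\chi(b(z))\Phi_\lambda(z)$. Since $d=-2\varepsilon y$ at $v=x+\varepsilon y$, condition (1.5) gives $(\lambda_L,y)\ge0$.

By Lemma 3.3 and (1.6), the function $c_\chi(b(z))e^\lambda(x)$ has nonnegative order in every generic $R_I$-dominant direction. After multiplication by a common denominator $Q_1$, it is therefore bounded by a constant times the largest monomial of $Q_1$.

Lemma 2.2 and the division estimate finish the proof. $\square$

After pairing with $f,f'\in C_c^\infty(X_{\rm reg})$, the factor $(1+|\lambda|)^N$ can be replaced by any negative power. Indeed, we can move the operators $D_p$ onto $f$, and the homogeneous invariants of positive degree have no common zero except $0$.

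## 5. The spectral measure

**Proposition 5.1.** *The operator $U$ is bounded, and $U^*U$ is multiplication by a locally constant function on $X_{\rm reg}$.*

**5.1. A regularized kernel.** Choose a smooth function $\varrho$ with bounded derivatives, supported at a positive distance from the complement of $\mathcal C'$, such that $\sum_{g\in W}\varrho(g\lambda)=1$. For an entire $W$-invariant function $\phi$ with Gaussian decay near $V$, put
$$G_\phi=\int_V\varrho(\lambda)\phi(\lambda)\,\langle E(\lambda)\rangle_\lambda\,d\lambda.$$

Apply Proposition 3.4. Since $K_L$ is holomorphic near $\lambda_L$, we can replace $\xi_L$ by $\lambda_L$ in the boundary values. The symmetry of $K_L$ then removes $\varrho$. So the scalar kernel of $G_\phi$ is
$$\frac1{|W|}\sum_L\int_{\lambda_L+e^{-i0}(L-\lambda_L)}\phi(\lambda)K_L(\lambda;z,z')\,\delta_L.\tag{5.1}$$

There is a second description. The element $G_\phi$ is a series in the $T_g\theta_\nu$, $g\in W$, with rapidly decreasing coefficients. Such a series is determined by its action in the generic principal series modules induced from the characters $\theta_\nu\mapsto e^{-\lambda^0}(\nu)$, $\lambda^0\in V$. By Lemma 3.2, identities between such series hold also for their matrix elements in the involution module.

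In a principal series let $\mathbf e_\lambda$ be the projector of weight $\lambda$. By (4.1), $\langle\mathbf e_\lambda\rangle_\lambda$ is $W$-invariant in $\lambda$. The Poisson formula therefore gives
$$G_\phi=\operatorname{vol}(V/P)\sum_{\lambda\in\lambda^0+P}\phi(\lambda)\omega(\lambda)\,\mathbf\Phi_\lambda(z)\,\mathbf e_{\lambda^0}\,\mathbf\Phi_\lambda^*(z').\tag{5.2}$$

**5.2. The recurrence relation.** Let $m$ be one of the $m_j$, and let $\check m(z)=m(-z)$. There are a finite $W$-stable set $\Xi\subset P$ and rational functions $a_\mu$, $\check a_\mu$ (for $m$ and $\check m$ respectively) such that
$$m\Phi_\lambda=\sum_{\mu\in\Xi}a_\mu(\lambda)\Phi_{\lambda+\mu},\qquad\omega(\lambda)a_\mu(\lambda)=\omega(\lambda+\mu)\check a_{-\mu}(\lambda+\mu).\tag{5.3}$$

Indeed, a formal expansion with rational coefficients exists by triangularity. For generic $k$ and $-\lambda\in k\rho+(P\cap\overline{\mathcal C})$, the series $\Phi_\lambda$ is a Jacobi polynomial times $e^{-k\rho}\prod_{\alpha>0}(1-e^\alpha)^k$. These functions are orthogonal on the alcove, with squared norms proportional to $\omega(-\lambda)$ [O1]. Since $\omega(\lambda)\omega(-\lambda)$ is $P$-periodic, (5.3) follows on a Zariski dense set, and hence identically.

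Take $\phi(\lambda)=e^{-t(\lambda,\lambda)}$, $t>0$. Let $\sum_j\phi_j(\lambda)\zeta^j$ be the polynomial interpolating $e^{-t\zeta}$ at the nodes $(\lambda+\mu,\lambda+\mu)$, $\mu\in\Xi$. The functions $\phi_j$ are entire and $W$-invariant, and $\phi_j\to\delta_{j0}$ as $t\to0$. For bounded complex $t$, Newton's formula gives
$$|\phi_j(\lambda)|\le C(1+|\lambda|)^N\max_{\mu\in\Xi}\bigl|e^{-t(\lambda+\mu,\lambda+\mu)}\bigr|.\tag{5.4}$$

Multiply (5.2) by $m(z')$, use (5.3), and shift the index of summation. This replaces $\phi(\lambda)\mathbf\Phi_\lambda$ by
$$\sum_\mu\phi(\lambda+\mu)a_\mu(\lambda)\mathbf\Phi_{\lambda+\mu}=\sum_j\phi_j(\lambda)H^j(m\mathbf\Phi_\lambda).$$
Therefore
$$G_\phi(z,z')\,m(z')=\sum_jH_z^j\bigl(m(z)G_{\phi_j}(z,z')\bigr).\tag{5.5}$$

**5.3. Rotation of the contours.** Pair (5.5) with $\overline{f'(z)}f(z')$, where $f,f'\in C_c^\infty(X_{\rm reg})$, and write both sides in the form (5.1). We use contours
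$$\lambda=\lambda_L+\zeta(|\nu|)\,\nu,\qquad\nu\in L-\lambda_L,\qquad-\pi/2\le\arg\zeta\le-\varphi_0<0.$$
They stay at a uniform positive distance from the poles. We proceed in four steps. Convergence of the integrals and of the sum over $L$ comes each time from Lemma 4.2 and (5.4).

1. For $t>0$, rotate to $\zeta=e^{-i\pi/8}$. The Gaussian dominates the exponential in Lemma 4.2.

2. On these contours continue the identity in $t$ through the first quadrant to $t=i\tau$, $\tau>0$. The integrand retains Gaussian decay in $\nu$ and rapid decay in $\lambda_L$.

3. Deform to $\zeta=-i+b/(1+|\nu|)$, with a fixed $b>2b_0$, where $b_0=\max_{\mu\in\Xi}|\mu|$. On the intermediate contours the exponential in (5.4) is at most
$$\exp\bigl(-2\tau\,(|\operatorname{Re}\lambda-\lambda_L|-b_0)\,|\operatorname{Im}\lambda|\bigr).$$
For large $|\nu|$ it compensates the exponential in Lemma 4.2.

4. On the last contours $\operatorname{Re}\lambda-\lambda_L$ is bounded, and the exponential in (5.4) is bounded uniformly for $\tau\le1$. Let $\tau\to0$ by dominated convergence, and then straighten the contours to $\zeta=-i$.

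On the final contours $d\lambda=(-i)^{\dim L}d\nu$. Moreover,
$$d\chi=\frac{d\nu}{|\pi_0(X_I)|\operatorname{vol}(V^I/\Lambda^I)}.$$
By Proposition 4.1, expression (5.1) with $\phi=1$ on these contours gives $\langle Uf,Uf'\rangle$. So (5.5) becomes
$$\langle U(mf),Uf'\rangle=\langle Uf,U(\bar mf')\rangle.$$

The functions $m_j$ are coordinates on $X$. Hence the form $\langle Uf,Uf'\rangle$ equals $\int\mathbf c\,f\bar f'$ for a distribution $\mathbf c$. The operator $H$ is symmetric for this form and has a nondegenerate quadratic symbol, so $d\mathbf c=0$. There are finitely many components, so $\mathbf c$ is bounded. This proves Proposition 5.1. $\square$

## 6. The boundary problem

**6.1. Behavior at the singular points.** For a multi-index $\mathbf j$, let $D_{p,\mathbf j}$ be the iterated commutator of $D_p$ with the coordinates $m_1,\dots,m_n$, divided by $\mathbf j!$. Then
$$D_p(h\psi)=\sum_{\mathbf j}\partial_m^{\mathbf j}h\cdot D_{p,\mathbf j}\psi.$$
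Put $\mathsf m_j(z)=\max_g|e^{g\varpi_j}(z)|$. Call $z_0$ *$\delta$-regular* if $|\sin\pi(\alpha,z_0)|\ge\delta$ for all roots.

**Lemma 6.1.** *Let $z_0$ be $\delta$-regular, and let it be joined to $z$ by a regular segment of bounded length. Then every solution of (1.1) satisfies*
$$\mathsf m(z)^{-\mathbf j}D_{p,\mathbf j}\psi(z)=\sum_qu_q(z,z_0,\lambda,k)\,q(\partial)\psi(z_0).$$
*The functions $u_q$ are entire in $(\lambda,k)$. They are bounded uniformly in $z,z_0$ when $(\lambda,k)$ is bounded and $0\le\operatorname{Re}k\le1$.*

*Proof.* Only the bound needs a proof. The commutation relations for $Y_\xi$, $W$ and $e^\mu$, together with (2.3), express $\prod(\lambda_\alpha-k)\,D_{p,\mathbf j}\psi$ through the $F_g$. The coefficients are polynomial in $(\lambda,k)$ and are $O(\mathsf m^{\mathbf j})$ in $z$.

Let $k$ be imaginary. In (2.4) the terms with $\operatorname{Re}\,d\log\sin$ form a skew-Hermitian matrix. The other terms have bounded integrals, since the argument of a sine has bounded variation along a bounded segment. Gronwall's inequality and division in $\lambda$ give $|u_q|\le Ce^{C|k|}$, uniformly in $z,z_0$.

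The $u_q$ are invariant under $k\mapsto1-k$, so the same bound holds for $\operatorname{Re}k=1$. For fixed $z$ they have exponential type in $k$. The three lines theorem applied to $e^{k^2}u_q$ finishes the proof. $\square$

In particular, for $f\in\mathcal E$ the functions $f$ and $D_pf$ are bounded.

**6.2. The Green formula.**

**Lemma 6.2.** *Let $\psi,\psi'$ be glued solutions with parameters $\lambda,\lambda'$, and let $h\in C_c^\infty(X)$. Then*
$$\int_XD_p(h\psi)\,\psi'=p(-\lambda')\int_Xh\psi\psi'.$$

*Proof.* By a partition of unity we may assume that $\operatorname{Re}z$ is close to an orbit $\widetilde Wx_0$ on the support of $h$. Write $\psi$, $\psi'$ in the form (1.4).

Near a point of this orbit only involutions fixing the point occur. Their coefficients can be prescribed freely at one adjacent alcove and transported to the others. So we can include $\psi$, $\psi'$ in local glued families, holomorphic for $0<\operatorname{Re}k<1$ and continuous up to the imaginary axis away from $0$. By Lemma 6.1, both integrals have the same properties. It therefore suffices to treat generic imaginary $k$.

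The transpose of $Y_\xi$ is minus the Cherednik operator for the opposite positive system. Moving these operators one at a time, we obtain
$$D_p(h\psi)\,\psi'-h\psi\,D_p^t\psi'=\operatorname{div}\mathbf J.$$
The components of $\mathbf J$ are sums of products of Cherednik derivatives of $h\psi$ and of $\psi'$. At each point we can replace $h$ by its Taylor polynomial in the $m_j$. The proof of Lemma 6.1 then shows that $\mathbf J$ is bounded for imaginary $k$. So the singular strata of codimension $\ge2$ contribute nothing to the Stokes formula.

Near a wall, substitute (1.2) and compute the flux through $|a|=\varepsilon$. There are no negative powers of $\varepsilon$, since $\mathbf J$ is bounded. The terms with $u_0u_0'$ and $u_1u_1'$ give multiples of $\varepsilon^{\pm2k}$, up to $o(1)$. They vanish on averaging over $\log\varepsilon$.

In the mixed terms the constants $\beta$ and $\beta^{-1}$ cancel. Passing from real to imaginary $a$ multiplies $|a|^k|a|^{1-k}$, viewed as a function of $a$, by $-i$. It multiplies the normal component by another $-i$. So the two fluxes are opposite. $\square$

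**6.3. Wave packets.** Let $a$ be a continuous function on $\widehat X$ with compact support in the open set of full measure where $c_\chi$ is regular. Put
$$f=U^*a=\int a(\chi)\Psi_\chi\,d\mathfrak m.$$

**Lemma 6.3.** *There are $h_N\in C_c^\infty(X)$ such that $h_Nf\to f$ and $D_p(h_Nf)\to D_pf$ in $L^2(X)$.*

*Proof.* Up to a null set, $X$ is a finite union of convex polyhedra on which $b(z)$ is constant. In each of them choose a separated set of $\delta$-regular points $z_0$ that comes within a bounded distance of every point.

We have $D_{p'}f=U^*(p'a)\in L^2$ for all invariants $p'$. The principal symbols of these operators have no common nonzero complex root. So interior elliptic estimates give
$$\sum_{z_0}|q(\partial)f(z_0)|^2\le C\|a\|^2,$$
where $C$ depends only on a bound for the support of $a$.

Expand the functions $u_q$ of Lemma 6.1 in power series in $\lambda$, and apply this inequality to the packets $U^*(\lambda^{\mathbf n}a)$. By the Cauchy estimates the series converge, and we get
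$$\mathsf m^{-\mathbf j}D_{p,\mathbf j}f\in L^2(X).\tag{6.1}$$

Let $\rho^\vee$ be the half-sum of the positive coroots. Choose positive integers $n_j$ with $n_j(\varpi_j,\rho^\vee)$ independent of $j$, and put $\Theta=1+\sum|m_j|^{2n_j}$. We claim that $\mathsf m_j^{2n_j}\le C\Theta$.

Let $y^+$ be the dominant conjugate of $-y$, and let $j$ maximize $t=(\varpi_j,y^+)/(\varpi_j,\rho^\vee)$. Then $t\rho^\vee-y^+$ is a nonnegative combination of the simple coroots other than $\alpha_j^\vee$. Hence $(\alpha_j,y^+)\ge t$. For large $t$ one term dominates in $m_j$, so $|m_j|\ge\mathsf m_j/2$. This proves the claim.

Take $h_N=h_0(N^{-1}\log\Theta)$, where $h_0\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. By quasi-homogeneity, $|\partial_m^{\mathbf j}h_N|\le CN^{-1}\mathsf m^{-\mathbf j}$ for $\mathbf j\ne0$. Now use (6.1). $\square$

**6.4. End of the proof of Theorems 1 and 2.** By Lemmas 6.2 and 6.3, each $D_p$ with real $p$ is symmetric on wave packets. So $UU^*$ commutes with multiplication by $p(\lambda)$, and hence with all bounded functions of $\lambda$ on $\widehat X$.

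*The function $\mathbf c$ is constant.* Let $\lambda\in P\cap\mathcal C$. Only one character lies over $\lambda$, so its indicator is an eigenvector of $UU^*$. Therefore $\mathbf c\,\Psi_\lambda=U^*U\Psi_\lambda$ is a multiple of $\Psi_\lambda$. The function $\Psi_\lambda$ is nonzero on every component. So $\mathbf c$ is a constant.

*This constant is $1$.* Take $f\in C_c^\infty(A_0)$ and put $f_j=e^{j\rho}f$. For a homogeneous invariant $p$,
$$\|(D_p-p(j\rho))f_j\|=O(j^{\deg p-1}).$$
So the mass of $|Uf_j|^2$ at distance $>b$ from $Wj\rho$ is $O(b^{-2})$, uniformly for $j\ge b$. For fixed $b$ and large $j$, the remaining region contains only the discrete series, since in the other series $\operatorname{Re}\lambda$ lies on a wall.

By Lemma 2.2, $Uf_j(j\rho+\mu)\to\int fe^{-\mu}$. Also $\omega(j\rho+\mu)\to1$. The Parseval identity on $V/\Lambda$ gives $\|Uf_j\|\to\|f\|$. Thus $U$ is an isometry.

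*Surjectivity.* The space $\ker U^*=\ker UU^*$ is stable under multiplication by bounded functions of $\lambda$. Let $a$ belong to it. Testing against a countable dense family of test functions, we get
$$\sum_{\chi\text{ over }\lambda}a(\chi)\Psi_\chi=0\qquad\text{for almost all }\lambda.$$
By Lemma 2.1 and (1.6), these $\Psi_\chi$ are linearly independent. So $a=0$. $\square$

**6.5. Self-adjointness.** The function $\overline{\Psi_\chi}$ is a glued solution with parameter $-\bar\lambda\in-W\lambda$. So Lemma 6.2 gives $UD_pf=p(\lambda)Uf$ for $f\in\mathcal E$. Thus $D_p$ on $\mathcal E$ is a restriction of the self-adjoint operator $U^{-1}p(\lambda)U$.

The wave packets of 6.3 form a core of this operator. By Lemma 6.3, a packet $f$ is the limit of the functions $h_Nf$ in the graph norm. By Lemma 6.1, each $h_Nf$ is a graph limit of Riemann sums, and these belong to $\mathcal E$. Hence $\mathcal E$ is a core. This proves Theorem 3. $\square$
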